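\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ul}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\tS}{{}^{\mathbf t}S}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\fin}{\hfill q.e.d.\medskip}

\begin{document}

\title[Explicit bihermitian structures]{Explicit anti-self-dual bihermitian structures on hyperbolic Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fujiki and Pontecorvo that every properly blown-up hyperbolic Inoue surface with second Betti number $m$ carries $m$-dimensional families of anti-self-dual bihermitian structures, the second complex structure being the transposed surface. The metric is written down from the Newtonian potential of a self-similar step function, and the second complex structure comes from an inversion. No twistor space or gluing is needed. We also recover their results for small anti-canonical deformations and for half Inoue surfaces.
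\end{abstract}

\maketitle

\section{Introduction}

An {\em anti-self-dual bihermitian structure} on a compact oriented four-manifold $M$ consists of a conformal class $[g]$ with $W_+=0$ and two orthogonal complex structures $J_1\neq\pm J_2$ inducing the given orientation. Apart from the hyperhermitian case, work of Pontecorvo \cite{po97} and Dloussky \cite{dl06} leaves only three possibilities for the minimal model of $(M,J_i)$: a Hopf surface, a parabolic Inoue surface, or a hyperbolic Inoue surface. The manifolds of interest here are $M[m]=(S^1\times S^3)\#m\overline{\mathbf P}{}^2$.

LeBrun \cite{lb} found examples in the parabolic case. The hyperbolic case was settled by Fujiki and Pontecorvo \cite[Theorem 7.5]{fp}. Let $S$ be a hyperbolic Inoue surface, possibly blown up at nodes of its anti-canonical curve. Put $m=b_2(S)$, and let $\bar m$ be the second Betti number of the minimal model. They obtain $\bar m$ families, each with $m$ real parameters, in which $(M[m],\pm J_1)$ is $S$ and $(M[m],\pm J_2)$ is the transposition $\tS$. Their proof, the only one we know of (cf.\ the survey \cite{po25}), glues a blown-up Joyce twistor space to itself and smooths the result together with a singular divisor. It requires the vanishing of an obstruction group and a study of degenerations of Inoue surfaces.

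In this paper we prove their theorem by writing the structures down on $S$ (Theorem \ref{main}). The universal covering of $S$ is an open subset of a toric surface with an infinite fan. We spread the generators of this fan along a line in $\R^3$ as a self-similar step function and take its Newtonian potential. This gives a scalar-flat K\"ahler metric which the covering group rescales. The substitution $t\mapsto-1/t$ in the integral changes the metric only conformally, and it replaces the fan of $S$ by that of $\tS$. This produces $J_2$. Besides calculus, the proof uses only the classical description of the surfaces and the anti-self-duality of scalar-flat K\"ahler surfaces.

We then deduce the extension to small deformations \cite[Theorem 7.6]{fp} from the implicit function theorem (Theorem \ref{def}), and the half Inoue case \cite[Theorem 9.3]{fp} from a symmetry (Theorem \ref{half}). We do not treat the other results of \cite{fp}, such as those on parabolic Inoue surfaces and on universal families of twistor spaces.

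The local ansatz is due to Joyce \cite{jo}, who also observed that each ideal point of the hyperbolic plane selects a scalar-flat K\"ahler metric in the conformal class. We use it in the form given in \cite{cp} and \cite[\S6.1]{do}. As we recall it, Joyce's paper also considers quotients on which the torus acts only locally, so we claim no novelty for the conformal structures as such. Superposition of solutions, with the attendant positivity and boundary arguments, is developed in \cite{cs1,as}, and for infinite continued fractions in \cite{cs2}. Dividing by a dilation is the idea of \cite{lb}. What we add is the choice of potential for a given Inoue surface, the direct identification of both complex structures, and the linear analysis behind Theorem \ref{def}.

Section 2 recalls the ansatz and Section 3 the surfaces. The metric is constructed in Section 4 and the second complex structure in Section 5. In Section 6 we state the results and finish the proof of the main theorem. The remaining sections, on deformations, half Inoue surfaces and Lee forms, are not needed for it.

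\section{Preliminaries}

\ul{Toric surfaces}

Let $N$ be an oriented lattice of rank two and put $T=N_\R/2\pi N$. We write $[u,v]$ for the determinant on $N_\R$, equal to $1$ on positive bases of $N$. We only use linear coordinates in which $[u,v]=u_1v_2-u_2v_1$. For $N_\R$-valued $1$-forms the same formula is read with exterior products.

Points of the complex torus $N_\R\times T$ are written $\zeta=\xi+i\theta$. A cone spanned by a positive basis $v_0,v_1$ of $N$ gives a toric chart $(z_0,z_1)\in\C^2$, with
\[
\zeta=-v_0\log z_0-v_1\log z_1,\qquad
\Omega:=d\zeta_1\wedge d\zeta_2=\frac{dz_0\wedge dz_1}{z_0z_1}.
\]
The curve belonging to the ray with primitive generator $v$ is denoted by $D_v$. In the chart, $D_{v_k}=\{z_k=0\}$.

\ul{Scalar-flat K\"ahler surfaces}

A K\"ahler surface is anti-self-dual if and only if its scalar curvature vanishes \cite{de}. If $\omega$ is the K\"ahler form, $\Omega$ is a local holomorphic volume form, and $y>0$ is defined by
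\begin{equation}\label{vol}
2\omega^2=y^2\,\Omega\wedge\bar\Omega ,
\end{equation}
then the Ricci form is $\rho=-2i\partial\db\log y$. Thus the metric is scalar-flat exactly when $\log y$ is harmonic.

\ul{Joyce's ansatz}

Let $H=\{p=x+iy: y>0\}$, with $*dx=dy$ and $*dy=-dx$. The equation
\begin{equation}\label{ax}
d(y*du)=0
\end{equation}
says that $u$ is an axisymmetric harmonic function on $\R^3$, where $y$ is the distance from the axis.

Let $\xi:H\to N_\R$ be a solution with $\delta:=[\xi_x,\xi_y]>0$. Give $H\times T$ the complex structure for which $\xi+i\theta$ is holomorphic, and define $1$-forms $\eta_1,\eta_2$ by $d\theta=\xi_x\eta_1+\xi_y\eta_2$.

\begin{Lemma}[Joyce]\label{joyce}
The metric $g=y\delta\,(dx^2+dy^2+\eta_1^2+\eta_2^2)$ is K\"ahler and scalar-flat. We have
\begin{gather}
\omega=y\delta\,(dx\wedge\eta_1+dy\wedge\eta_2),\qquad
\Omega=\delta\,(dx+i\eta_1)\wedge(dy+i\eta_2),\label{frame}\\
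\omega=[\,y*d\xi,\,d\theta\,],\label{om}
\end{gather}
and \eqref{vol} holds. A function on $H$ is $g$-harmonic if and only if it solves \eqref{ax}.
\end{Lemma}

\pf Since $d\zeta=\xi_x(dx+i\eta_1)+\xi_y(dy+i\eta_2)$, the metric is hermitian and \eqref{frame} holds. This gives \eqref{vol}. Expanding the right side of \eqref{om} gives $\omega$, which is therefore closed by \eqref{ax}.

The $T$-orbits have area proportional to $y$, and the quotient metric is conformal to $dx^2+dy^2$. This proves the last assertion. Finally, $\log y$ solves \eqref{ax}. \fin

\section{Inoue surfaces}

\ul{Toric description}

Let $A\in SL(N)$ have eigenvalues $\alpha>1$ and $\alpha^{-1}$. Choose coordinates with
\[
A(\xi_1,\xi_2)=(\alpha^{-1}\xi_1,\ \alpha\xi_2).
\]
Both axes are irrational. Let $\Sigma^\pm$ be an $A$-invariant subdivision of the open quadrant $\{\xi_1>0,\ \pm\xi_2>0\}$ into cones spanned by bases of $N$, finitely many modulo $A$. In the toric surface of $\Sigma=\Sigma^+\cup\Sigma^-$ consider the open set
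\[
U=\{\xi_1>0\}\cup\bigcup_vD_v .
\]
The curves $D_v$ form two infinite chains.

We use the following classical facts (\cite{in}, \cite[\S14]{od}, \cite{na}, \cite{ka}; see also \cite{iopr}). The group $\langle A\rangle$ acts freely and properly on $U$. The quotient $S=U/\langle A\rangle$ is a compact surface with universal covering $U$. It is diffeomorphic to $M[m]$, where $m$ is the number of rays of $\Sigma$ modulo $A$. The two chains descend to two cycles of rational curves, whose sum $C$ is the polar divisor of $\Omega$. The minimal surfaces so obtained are exactly the hyperbolic Inoue surfaces.

Blowing up a node of $C$ amounts to subdividing an orbit of cones. Hence every {\em properly blown-up} hyperbolic Inoue surface, that is, one obtained by a possibly empty sequence of such blow-ups, is of this form. The involution $\theta\mapsto-\theta$ is complex conjugation in each toric chart and commutes with $A$. So $S$ is biholomorphic to its conjugate.

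\ul{Transposition}

Each cycle of $C$ has a canonical direction, determined by the way it crosses a global spherical shell \cite{dl88}. The {\em transposition} $\tS$ is the surface whose cycles carry the same sequences of self-intersection numbers, read in the opposite direction \cite{za}. In the non-minimal case one blows up corresponding nodes.

\begin{Lemma}\label{tr}
The surface $\tS$ is given by the matrix $A^{-1}$, the coordinates $(\xi_2,-\xi_1)$, and the fan $\check\Sigma^+=-\Sigma^-$, $\check\Sigma^-=\Sigma^+$.
\end{Lemma}

\pf The cones are unchanged up to sign, hence so are the self-intersection numbers. The two axes have exchanged their roles. It therefore suffices to show, for arbitrary data $(A,\Sigma)$, that both chains cross a global spherical shell inwards when their rays move towards the axis $\xi_2=0$.

Consecutive convergents of a continued fraction give a basis $e^-,e^+$ of $N$ with $e^\pm$ in the quadrant of $\Sigma^\pm$. Both vectors span rays of $\Sigma$. Indeed, suppose $e^+$ were interior to a cone of $\Sigma$. In the basis spanning that cone, $e^+$ would have positive coordinates and $e^-$ would have nonzero coordinates of opposite signs. This would give $|[e^-,e^+]|\ge2$. The same applies to $e^-$.

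The part of $\Sigma$ between $e^-$ and $e^+$ defines a toric morphism to $\C^2$. It is an isomorphism over $\C^2-0$ and contracts the curves strictly between $D_{e^-}$ and $D_{e^+}$. The punctured unit ball lies in $U$. Since $A^{-1}$ maps $e^\pm$ into the interior of their cone, it acts on $\C^2$ by monomials of degree at least two. Hence a small sphere about $0$ is disjoint from its translates, and it gives a global spherical shell in $S$. Each chain crosses this sphere once, in $D_{e^\pm}$, and the curves whose rays are nearer to the axis $\xi_2=0$ lie inside. \fin

\section{Construction of a scalar-flat K\"ahler metric}

\ul{The parameters}

Choose $\lambda>\alpha$. Divide the half-line $\pm t>0$ into consecutive compact intervals $I_v$ of positive length, one for each primitive generator $v$ of a ray of $\Sigma^\pm$. We require that the intervals be ordered as the slopes $\xi_2/\xi_1$ of the vectors $v$, and that $I_{Av}=\lambda I_v$. Define $f=(f_1,f_2)$ by $f=v$ in the interior of $I_v$. Then
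\begin{equation}\label{f}
f(\lambda t)=Af(t),\qquad [f(s),f(t)]\ge0\quad\text{for }s<t,
\end{equation}
and the inequality is strict when $s,t$ lie in different intervals.

The choice is described by $\log\lambda$ and the numbers $\log|c|$ for $m$ end points $c$, subject to strict linear inequalities. We normalize one end point to be $1$. The choices $\tau$ then form a non-empty convex open set $P\subset\R^m$, on which $\lambda$ takes every value in $(\alpha,\infty)$.

\ul{The potential}

Put $\kappa=\log\alpha/\log\lambda$, so that $0<\kappa<1$. By \eqref{f} we have $f_1=O(|t|^{-\kappa})$ and $f_2=O(|t|^\kappa)$, both at $0$ and at $\infty$. Hence the integrals
\begin{equation}\label{xi}
\xi_1(p)=\frac12\int_\R\frac{f_1(t)}{|t-p|}\,dt,\qquad
\xi_2(p)=\frac12\int_\R f_2(t)\Big(\frac1{|t-p|}-\frac1{|t|}\Big)dt
\end{equation}
converge for $p\in H$ and may be differentiated under the integral sign. Being Newtonian potentials, they solve \eqref{ax}. Moreover $\xi_1>0$, $\xi(\lambda p)=A\xi(p)$, and
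\begin{equation}\label{Phi}
\Phi:=\xi_x+i\xi_y=\frac12\int_\R f(t)\,\frac{t-p}{|t-p|^3}\,dt .
\end{equation}
Taking real and imaginary parts and antisymmetrizing, we get from \eqref{f}
\begin{equation}\label{pos}
\delta=[\xi_x,\xi_y]=\frac y4\iint_{s<t}
\frac{[f(s),f(t)]\,(t-s)}{|s-p|^3\,|t-p|^3}\,ds\,dt>0 .
\end{equation}
Thus Lemma \ref{joyce} gives a scalar-flat K\"ahler metric $g$ on $H\times T$.

\ul{Local structure at the boundary}

Let $I_{v_0}=[a,c]$ and $I_{v_1}=[c,b]$ be adjacent intervals, so that $[v_0,v_1]=1$. On $H\cup(a,b)$ define $r_0,r_1\ge0$ by $p-c=\frac12(r_0+ir_1)^2$. Then
\[
r_0^2=|p-c|+(x-c),\qquad r_1^2=|p-c|-(x-c),\qquad y=r_0r_1 ,
\]
and $r_k$ vanishes exactly on $I_{v_k}$. Elementary integration gives
\[
\int_a^c\frac{dt}{|t-p|}=\log\frac{|p-a|+x-a}{r_0^2},\qquad
\int_c^b\frac{dt}{|t-p|}=\log\frac{|p-b|+b-x}{r_1^2}.
\]
The rest of \eqref{xi} is smooth in $(x,y^2)$ up to $(a,b)$. Therefore
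\begin{equation}\label{loc}
\xi=-v_0\log r_0-v_1\log r_1+h,
\end{equation}
where $h=h_0v_0+h_1v_1$ is a smooth function of $(x,y^2)$ on $H\cup(a,b)$.

The function $h$ is also smooth in $\tau$. Indeed, split \eqref{xi} into a sum over the periods $\lambda^n\le|t|\le\lambda^{n+1}$. The sum converges geometrically, and differentiation in $\tau$ only introduces powers of $n$.

\ul{Identification of the surface}

Let $X$ be the quotient of $(\bar H-0)\times T$ in which, over each $I_v$, we divide by the circle of $T$ generated by $v$. Here $\bar H=\{y\ge0\}$, and over an end point all of $T$ is collapsed. The map $(p,\theta)\mapsto(\lambda p,A\theta)$ generates a free action of $\Z$ on $X$ with compact Hausdorff quotient.

Write $\theta=-v_0\phi_0-v_1\phi_1$. The functions $w_k=r_ke^{i\phi_k}$ identify the part of $X$ over $H\cup(a,b)$ with an open subset of $\C^2$. These charts cover $X$, and $x$ and $y^2$ are smooth in each of them.

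\begin{Proposition}\label{psi}
The map $\Psi(p,\theta)=\xi(p)+i\theta$ extends to an equivariant homeomorphism $X\to U$, which is a diffeomorphism onto its image on each chart.
\end{Proposition}

\pf By \eqref{loc}, in the toric chart of $v_0,v_1$ the map is
\begin{equation}\label{zw}
z_0=w_0e^{-h_0},\qquad z_1=w_1e^{-h_1}.
\end{equation}
So it extends smoothly to each chart. It is equivariant, and it takes values in $U$ because $\xi_1>0$.

Its differential is invertible where $y>0$, by \eqref{pos}, and at $w=0$, by \eqref{zw}. At a point with $w_1=0\ne w_0$ we have $dz_1=e^{-h_1}dw_1$, so it suffices to examine $z_0$ along $w_1=0$. We have $\arg z_0=\phi_0$ and $\log|z_0|=[v_1,\xi]$. For $x$ interior to $I_{v_1}$,
\[
\frac{\partial}{\partial x}[v_1,\xi]\Big|_{y=0}
=\frac12\int_{\R-I_{v_1}}[v_1,f(t)]\,\frac{t-x}{|t-x|^3}\,dt>0
\]
by \eqref{f}. The case $w_0=0\neq w_1$ is symmetric.

Thus $X/\Z\to S$ is a local homeomorphism from a compact Hausdorff space to a connected manifold, hence a covering. Only points over end points of intervals are mapped to nodes, and the end points correspond bijectively to the two-dimensional cones of $\Sigma$. So a node of $C$ has exactly one preimage, and the covering has degree one. Since $\Z$ acts freely on $X$ and on $U$, the map $\Psi$ is bijective. \fin

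From now on we identify $X$ with $U$. Then $x$, $y^2$ and $|p|>0$ are smooth functions on $U$.

\begin{Proposition}\label{metric}
1) The metric $g$ extends to a scalar-flat K\"ahler metric on $U$, and $A^*g=\lambda g$.

2) The form $y^2\Omega$ is smooth on $U$ and vanishes at the points of the curves $D_v$.

3) The area of $D_v$ is $2\pi$ times the length of $I_v$.

4) The tensors $g$, $x$, $y^2$ and $y^2\Omega$ on $U$ depend smoothly on $\tau\in P$.
\end{Proposition}

\pf By \eqref{zw}, $y^2$ is $|z_0z_1|^2$ times a smooth positive function. This gives 2), and shows that $y^2\Omega\wedge\bar\Omega$ is a smooth volume form on $U$.

Since $r_0+ir_1$ is holomorphic in $p$, we have $*dr_0=dr_1$ and $*dr_1=-dr_0$. So \eqref{om} and \eqref{loc} give
\begin{equation}\label{omloc}
\omega=r_0\,dr_0\wedge d\phi_0+r_1\,dr_1\wedge d\phi_1+[\,y*dh,\,d\theta\,].
\end{equation}
The first two terms make up the Euclidean K\"ahler form. The form $y*dh$ is a combination of $y^2dx$ and $d(y^2)$ with smooth coefficients. Hence the last term is such a combination of the forms $dx\wedge y^2d\phi_k$ and $d(y^2d\phi_k)$. These are smooth, because $r_k^2d\phi_k$ is.

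Thus $\omega$ is smooth on $U$. It is closed, of type $(1,1)$ and semipositive by continuity, and it is nondegenerate by \eqref{vol}. Its scalar curvature vanishes by continuity. Formula \eqref{om} and $\det A=1$ give $A^*\omega=\lambda\omega$. This proves 1).

The forms $y^2d\phi_k$ pull back to zero on $w_1=0$. So $\omega$ restricts there to $r_0dr_0\wedge d\phi_0=dx\wedge d\phi_0$, which gives 3). Finally, 4) follows from the smoothness of $h$ in $\tau$ and the inverse function theorem applied to \eqref{zw}. \fin

\section{The second complex structure}

Let $J_1$ denote the complex structure of $U$ and of $S$.

\begin{Proposition}\label{second}
The metric $|p|^{-2}g$ on $U$ is K\"ahler for an $A$-invariant complex structure $J_2$, with K\"ahler form
\begin{equation}\label{om2}
\omega_2=|p|^{-3}\,(x\,\omega-y^2\im\Omega).
\end{equation}
The structure $J_2$ induces the same orientation as $J_1$ and differs from $\pm J_1$ wherever $y>0$. The surface $(U,J_2)/\langle A\rangle$ is biholomorphic to $\tS$.
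\end{Proposition}

\pf Define $\check f$ by
\[
\check f(-1/t)=\operatorname{sgn}(t)\,f(t).
\]
The map $t\mapsto-1/t$ exchanges the two half-lines and is increasing on each, and $\check f(\lambda t)=A^{-1}\check f(t)$. So $\check f$ is a step function of the kind used in Section 4, for the data of $\tS$ given in Lemma \ref{tr}. (The normalization of an end point plays no role in the construction.) We mark the objects built from it with a check.

Put $\check p=-1/p$ and $\check t=-1/t$. Then $\check t-\check p=(t-p)/(tp)$ and $d\check t=dt/t^2$. Substituting in \eqref{Phi}, we find
\begin{equation}\label{kelvin}
\check\Phi(\check p)=\frac{|p|^3}{p}\,\Phi(p).
\end{equation}
With $\eta=\eta_1+i\eta_2$, the formulas of Section 2 read
\[
d\theta=\re(\Phi\bar\eta),\qquad g=y\delta\,(|dp|^2+|\eta|^2),\qquad
y\delta\,dp\wedge\bar\eta=\omega-iy\im\Omega .
\]
Pull back the checked objects by $\iota(p,\theta)=(-1/p,\theta)$. By \eqref{kelvin},
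\[
\check y=\frac y{|p|^2},\qquad \check\delta=|p|^4\delta,\qquad
d\check p=\frac{dp}{p^2},\qquad \check\eta=\frac{\bar p}{|p|^3}\,\eta .
\]
Therefore
\[
\iota^*\check g=|p|^{-2}g,\qquad
\iota^*\check\omega=|p|^{-3}\re\big(\bar p\,(\omega-iy\im\Omega)\big)=\omega_2 .
\]

By Proposition \ref{metric} both right-hand sides are smooth on $U$, and $A$ multiplies both by $\lambda^{-1}$. Hence the complex structure $J_2=\iota^*\check J_1$ extends from $H\times T$ to a smooth $A$-invariant one on $U$. Since $\omega$ and $\im\Omega$ are self-dual and linearly independent, $J_2$ has the stated orientation and differs from $\pm J_1$ where $y>0$. At the points of the curves $D_v$ we have $J_2=\operatorname{sgn}(x)J_1$, so these curves are $J_2$-holomorphic.

The vectors $v$ and $-v$ generate the same circle, so $\iota$ extends to a homeomorphism $X\to\check X$, that is, $U\to\check U$. It intertwines the covering groups. It is $J_2$-holomorphic off the curves $D_v$, hence biholomorphic by the Riemann extension theorem. \fin

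\section{Statement of main theorems}

\begin{Theorem}\label{main}
Let $S$ be a properly blown-up hyperbolic Inoue surface with $b_2(S)=m$. There is a smooth family $([g]_\tau,J_1,J_{2,\tau})$ of anti-self-dual bihermitian structures on $M[m]$, parametrized by a non-empty convex open set $P\subset\R^m$, with the following properties.

1) For every $\tau$ we have $(M[m],\pm J_1)\cong S$ and $(M[m],\pm J_{2,\tau})\cong\tS$.

2) The map $\tau\mapsto[g]_\tau$ is an injective immersion, and each isomorphism class of structures occurs for only finitely many $\tau$.

3) Structures with different values of $\lambda\in(\alpha,\infty)$ are not isomorphic.

In particular, restricting $\lambda$ to disjoint open intervals gives $\bar m$, and indeed infinitely many, $m$-dimensional families, no two of which share an isomorphism class.
\end{Theorem}

\pf The metric $|p|^{-1}g$ descends to $S$. It is anti-self-dual because $g$ is scalar-flat K\"ahler. Propositions \ref{metric} and \ref{second} give the smooth family and 1); recall that $S$ and $\tS$ are biholomorphic to their conjugates.

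If $\psi\omega$ is closed for a function $\psi$, then $\psi$ is constant. So $[g]_\tau$ and $J_1$ determine $\omega$ on $U$ up to a constant factor. They therefore determine the factor $\lambda>1$ by which a generator of the covering group multiplies $\omega$. This proves 3).

By Proposition \ref{metric}, 3), they also determine the ratios of the lengths of the $I_v$. These ratios determine $\tau$ smoothly, since the intervals accumulate at $0$. The same reasoning applies to first-order variations. Hence $\tau\mapsto[g]_\tau$ is an injective immersion.

Finally, an isomorphism between the structures at $\tau$ and $\tau'$ lifts to an automorphism of $U$. By the above, $\tau'$ is determined by $\tau$ and the induced permutation of the curves $D_v$. The meridian of $D_v$ is the class $-v$ in $H_1(U-\bigcup D_v,\Z)=N$, so this permutation comes from a linear automorphism of $\Sigma$. Such an automorphism is determined by the images of the two generators of one cone. Hence there are at most $2m$ of them modulo powers of $A$, and these powers do not change the ratios of lengths. \fin

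\noindent{\em Remark 6.1}. In \cite{fp} the $\bar m$ families are distinguished by the discrete data entering their construction. Ours are distinguished by the invariant $\lambda$. We do not assert that the two constructions give the same structures.

\begin{Theorem}\label{def}
Let $S$ be as above. Every $\tau_0\in P$ has a neighborhood $P_0$ with the following property. Let $J'$ be a complex structure sufficiently $C^\infty$-close to $J_1$ such that $S'=(M[m],J')$ has $H^0(S',K^{-1})\ne0$. Then there is a smooth family $([g']_\tau,J',J'_{2,\tau})$, $\tau\in P_0$, of anti-self-dual bihermitian structures. The classes $[g']_\tau$ are pairwise distinct, and $[g']_\tau$ has the same invariant $\lambda$ as $[g]_\tau$.
\end{Theorem}

The proof is given in the next section. Taking $\bar m$ points $\tau_0$ with different values of $\lambda$, we get $\bar m$ families on $S'$.

\medskip
\noindent{\em Remark 6.2}. The hypothesis holds for every small deformation $(S',C')$ of the pair $(S,C)$, by the following argument from \cite[\S3]{fp}. Since $h^1(\mathcal O_{C'})=2$ and $h^1(\mathcal O_{S'})=1$, we have $H^2(\mathcal O_{S'}(-C'))\neq0$. So $K+C'$ has a nonzero section. After scaling, this section is close to the nowhere vanishing section of $K+C$. Hence $C'$ is anti-canonical.

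\section{Proof of the deformation theorem}

A tensor $u$ on $U$ has {\em weight $k$} if $A^*u=\lambda^ku$. Division by $|p|^k$ identifies such tensors with tensors on the compact manifold $S$, so elliptic theory applies to them. Let $L$ be the flat line bundle on $S$ whose sections are the functions of weight one.

\ul{A criterion for a second complex structure}

Consider any connected K\"ahler surface with a nonzero holomorphic section $\Omega^{-1}$ of $K^{-1}$, and define $y\ge0$ by \eqref{vol}. Then $y^2$ and $y^2\bar\Omega$ are smooth, and the latter depends complex linearly on $\Omega^{-1}$. Define a smooth $(0,1)$-form $a$ and a real form $\nu$ by
\[
4i\,a\wedge\omega=\partial(y^2\bar\Omega),\qquad \nu=a+\bar a .
\]

\begin{Lemma}\label{crit}
1) Where $y>0$ we have
\begin{gather}
a\wedge\Omega=2i\,\partial\log y\wedge\omega,\qquad
\db a\wedge\Omega=\rho\wedge\omega,\qquad \partial a\wedge\omega=0,\label{a}\\
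\nu\wedge\omega=-y\,dy\wedge\im\Omega,\qquad
dy\wedge\omega=y\,\nu\wedge\im\Omega .\label{nu}
\end{gather}
For the metrics of Section 4, $a=\db x$.

2) Suppose that $a=\db x$ for a real function $x$, and that $p=x+iy$ vanishes nowhere. Then $|p|^{-1}(x\omega-y^2\im\Omega)$ is the fundamental form of an integrable orthogonal complex structure with the same orientation.
\end{Lemma}

\pf 1) The first identity of \eqref{a} and the identities \eqref{nu} are pointwise, and they are trivial where $dy=0$. At any other point, by \eqref{vol}, there are $\delta>0$ and a coframe $\nu_0,\eta_1,dy,\eta_2$ in which \eqref{frame} holds with $\nu_0$ in place of $dx$. The definition of $a$ then gives $2a=\nu_0-i\eta_1$, and the three identities follow by substitution. This also shows that $a=\db x$ in Section 4. The remaining two identities follow by applying $\db$ to the first one and $\partial$ to the definition of $a$.

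2) Where $y>0$ put $\Omega_2=\re\Omega+i|p|^{-1}(\omega+x\im\Omega)$. The triple
\[
|p|^{-1}(x\omega-y^2\im\Omega),\qquad y\re\Omega_2,\qquad y\im\Omega_2
\]
arises by a rotation from the frame $\omega,\ y\re\Omega,\ y\im\Omega$ of $\Lambda^+$, whose members are orthogonal and of equal length. So the first form defines an orthogonal almost complex structure, smooth everywhere, for which $\Omega_2$ has type $(2,0)$. By \eqref{nu} with $\nu=dx$,
\[
|p|^3\,d\im\Omega_2=-(x\,dx+y\,dy)\wedge\omega+(y^2dx-xy\,dy)\wedge\im\Omega=0 .
\]
Thus $\Omega_2$ is closed. The structure is therefore integrable where $y>0$, and everywhere by continuity. \fin

\ul{Vanishing results}

\begin{Lemma}\label{hol}
Every holomorphic function, vector field or section of $K^{\pm1}$ on $U$ is $T$-invariant. Consequently $H^0(S,K^{-1})=\C\,\Omega^{-1}$, and $H^q(S,L)=0$ for all $q$.
\end{Lemma}

\pf A Fourier component of such a tensor is holomorphic on $U$. It equals $e^{-\langle n,\zeta\rangle}$, with $n\in N^*$, times a tensor with constant coefficients in $\zeta$. If it is nonzero, its order along $D_v$ is at most $\langle n,v\rangle+1$. If $n\neq0$, then $n$ does not vanish on the irrational $\xi_2$-axis. So $\langle n,A^kv\rangle\to-\infty$ as $k\to+\infty$ for $v$ in one of $\Sigma^\pm$, and the component must vanish.

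Thus holomorphic functions on $U$ are constant, $H^0(U,K)=0$, and $H^0(U,K^{-1})=\C\,\Omega^{-1}$. It follows that $H^0(S,L)=0$, and $H^2(S,L)=0$ by Serre duality. Finally $\chi(L)=\chi(\mathcal O_S)=0$. \fin

\begin{Lemma}\label{liou}
Let $u$ be a solution of \eqref{ax} which is bounded near each point of $\bar H-0$ and satisfies $u(\lambda p)=\lambda^ku(p)$, with $k$ real. If $k\notin\Z$, then $u=0$. If $k=1$, then $u$ is a multiple of $x$.
\end{Lemma}

\pf A line is a removable singularity for bounded harmonic functions in $\R^3$. So $u$ is harmonic on $\R^3-0$, and it has a Legendre expansion $\sum_{l\ge0}(b_l|p|^l+b'_l|p|^{-l-1})P_l(x/|p|)$. Only a term of degree $k$ can occur. \fin

Put $\mathcal Du=\db\nabla^{1,0}u$. At a scalar-flat K\"ahler metric the operator $\mathcal D^*\mathcal D$ is real, and $\mathcal D^*\mathcal Du$ is a nonzero constant multiple of the derivative of the scalar curvature in the direction $i\partial\db u$ \cite{ls}.

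\begin{Proposition}\label{ker}
Let $g$ be a metric of Section 4 and $u$ a smooth function of weight one on $U$.

1) If $\Delta u=0$, then $u\in\C x$.

2) If $\mathcal D^*\mathcal Du=0$, then $u=0$.
\end{Proposition}

\pf We first show that in both cases $u$ is $T$-invariant. Its Fourier components $u_n$, $n\in N^*$, satisfy the same equation as $u$, and $(A^k)^*u_n=\lambda^ku_{n\circ A^k}$. For $n\ne0$ the length of $n\circ A^k$ grows like $\alpha^{|k|}$ as $k\to\pm\infty$.

On the compact set $F=\{1\le|p|\le\lambda\}$, the Fourier components of a smooth function decay, with all derivatives, faster than any power of the frequency. Hence on $A^kF$ the function $u_n$ and its derivatives decay faster than any exponential in $|k|$. We may therefore integrate by parts on $U$, and we get $du_n=0$ or $\mathcal Du_n=0$. In either case $\nabla^{1,0}u_n$ is holomorphic. By Lemma \ref{hol} it vanishes, and then so does the holomorphic function $u_n$.

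Now 1) follows from Lemmas \ref{joyce} and \ref{liou}.

For 2) we may assume that $u$ is real. For small $t$ consider the K\"ahler forms $\omega_t=\omega+t\,i\partial\db u$. Let $y_t$ and $a_t$ be associated with them as above, keeping $\Omega$ fixed. A dot denotes the derivative at $t=0$. Note that $\dot y/y$ is smooth on $U$.

By \eqref{a} we have $\db\dot a=0$. So by Lemma \ref{hol}, $\dot a=\db\dot x$ for some function $\dot x$ of weight one, and by averaging we take $\dot x$ to be $T$-invariant. The involution $\theta\mapsto-\theta$ fixes $\dot x$ and carries $a_t$ to $\bar a_t$. Hence $d\dot x=\dot\nu$, and $\dot x$, having weight one, is real. We shall show that
\[
\beta=\xi_x\,\dot x+\xi_y\,\dot y
\]
satisfies the hypotheses of Lemma \ref{liou}.

a) {\em $\beta$ solves \eqref{ax}.} On $H\times T$ we have $\im\Omega=[d\xi,d\theta]$ and $\omega_t=[d\mu_t,d\theta]$ for some $\mu_t:H\to N_\R$. Put $x_t=x+t\dot x$. By \eqref{nu},
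\begin{equation}\label{sys}
dx_t\wedge d\mu_t=-y_t\,dy_t\wedge d\xi,\qquad
dy_t\wedge d\mu_t=y_t\,dx_t\wedge d\xi\pmod{t^2}.
\end{equation}
In the local coordinates $(x_t,y_t)$ this says $d\mu_t=y_t*d\xi$. So $\xi$, expressed as a function of $(x_t,y_t)$, solves \eqref{ax} modulo $t^2$. The $t$-derivative of that function is $-\beta$.

b) {\em $\dot x$ vanishes at the nodes.} Take the residue of the first identity of \eqref{a} along $D_v=\{z_1=0\}$. This gives $\omega_t|_{D_v}=-i\,a_t\wedge dz_0/z_0$, and hence $\dot\omega|_{D_v}=d\dot x\wedge d\phi_0$. As $\dot\omega$ is exact, $\dot x$ has the same value at the two nodes on $D_v$. So it has one value at all nodes of a chain. This value is $0$, because $\dot x$ has weight one.

c) {\em $\beta$ is locally bounded on $\bar H-0$.} By \eqref{loc}, the functions $y\xi_y$ and $(r_0^2+r_1^2)\xi_x$ are locally bounded in each chart. By b) and $T$-invariance, $\dot x=O(r_0^2+r_1^2)$. Since $\dot y/y$ is smooth, the claim follows.

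Finally $\beta(\lambda p)=A\beta(p)$, so the two components of $\beta$ have the non-integral weights $-\kappa$ and $\kappa$. Lemma \ref{liou} gives $\beta=0$, and then $\dot x=\dot y=0$ by \eqref{pos}. Now \eqref{sys} gives $d\dot\mu=0$, that is, $\partial\db u=0$. Thus $u$ is an affine function of $\xi$. Being smooth at the nodes it is constant, and having weight one it is zero. \fin

\noindent{\em Proof of Theorem \ref{def}}. We lift $J'$ to $U$. Types and the operators $\partial,\db$ now refer to $J'$. By Lemma \ref{hol} and semicontinuity, $H^q(S',L)=0$ for all $q$.

First we deform the K\"ahler form, as in \cite{go}. Since $H^2(S',L)=0$, the Green operator gives a small $(0,1)$-form $b$ of weight one with $\db b=-\omega^{0,2}$. Then $\omega+d(b+\bar b)$ is a K\"ahler form of weight one for $J'$.

Next consider the scalar curvature of
\[
\omega'=\omega+d(b+\bar b)+i\partial\db u
\]
as a map from real $C^{4,1/2}$ functions $u$ of weight one to $C^{0,1/2}$ functions of weight $-1$. For $J'=J_1$ it vanishes at $u=0$. Its derivative there is a scalar operator with the symbol of $\Delta^2$, up to a nonvanishing factor, so it has index zero. By Proposition \ref{ker}, 2), it is invertible. The implicit function theorem and elliptic regularity give a smooth scalar-flat K\"ahler form $\omega'$ of weight one, close to $\omega$.

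By Lemma \ref{hol} and elliptic estimates, a nonzero section of $K_{S'}^{-1}$ can be scaled to be close to $\Omega^{-1}$. Form $y'$ and $a'$ from this section and $\omega'$. Then $a'$ has weight one, and $\db a'=0$ by \eqref{a}. So $a'=\db x'$ for a unique complex function $x'$ of weight one, which is close to $x$. In particular $|x'|^2+y'^2>0$ everywhere.

By the last identity of \eqref{a}, $x'$ is harmonic. The space of harmonic functions of weight one is stable under conjugation. By Proposition \ref{ker}, 1), and semicontinuity, its dimension is at most one. Hence $x'$ is a constant multiple of a real function. Multiply the anti-canonical section by the unit complex number which makes $x'$ real, and positive at a fixed point where $x>0$. Lemma \ref{crit}, 2), now gives an $A$-invariant orthogonal complex structure $J'_2$, different from $\pm J'$ where $y'>0$.

Each step is smooth in $\tau$ and uniform for $\tau$ in a small closed ball $P_0$ about $\tau_0$. As $J'\to J_1$, the map $\tau\mapsto[g']_\tau$ converges in $C^1(P_0)$ to the embedding $\tau\mapsto[g]_\tau$. It is therefore injective for $J'$ close to $J_1$. \fin

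\section{Half Inoue surfaces}

A properly blown-up half Inoue surface is a quotient $U/\langle B\rangle$, where $B\in GL(N)$ preserves $\Sigma$ and
\[
B(\xi_1,\xi_2)=(\alpha^{-1/2}\xi_1,\ -\alpha^{1/2}\xi_2),
\]
so that $B^2=A$ \cite{in,na}. Its second Betti number is the number of rays of $\Sigma^+$ modulo $A$.

\begin{Theorem}\label{half}
A properly blown-up half Inoue surface with second Betti number $m$ carries a real $m$-dimensional family of anti-self-dual hermitian structures.
\end{Theorem}

\pf Choose $\lambda>\alpha$ and the intervals on the positive half-line as in Section 4. After normalization this gives $m$ parameters. Define the remaining intervals by $I_{Bv}=-\lambda^{1/2}I_v$. Then \eqref{xi} gives $\xi(-\lambda^{1/2}\bar p)=B\xi(p)$.

The map $p\mapsto-\lambda^{1/2}\bar p$ reverses the sign of $*$, and $\det B=-1$. So \eqref{om} gives $B^*\omega=\lambda^{1/2}\omega$, and $|p|^{-1}g$ descends to $U/\langle B\rangle$. Distinct parameters give distinct conformal classes by Theorem \ref{main}. \fin

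\section{Differential geometric consequences}

As explained in \cite[\S10]{fp}, anti-self-dual bihermitian structures on these surfaces are locally conformally K\"ahler and twisted generalized K\"ahler. For our structures both facts can be read off from the formulas.

\begin{Proposition}
For the metric $|p|^{-1}g$ on $S$, the Lee forms of $J_1$ and $J_2$ are $-d\log|p|$ and $d\log|p|$. They are closed and coclosed.
\end{Proposition}

\pf The fundamental forms are $|p|^{-1}\omega$ and $|p|\,\omega_2$, where $\omega$ and $\omega_2$ are closed. The form $d\log|p|$ is coclosed for $|p|^{-1}g$ exactly when $|p|^{-1}$ is $g$-harmonic. This holds by Lemma \ref{joyce}. \fin

\noindent{\em Remark 9.1}. The period of the Lee form is $\pm\log\lambda$, so the Lee class varies in our family. Remark 3.5 of the arXiv version of \cite{fp2} states that it is constant along the families of \cite{fp}. The formula used there involves an identification of a cycle of $S$ with a cycle of $\tS$, which need not be independent of the metric. Nothing above depends on this comparison.

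\end{document}
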